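\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\cupp}{\operatorname{cup}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Category of oriented Grassmann manifolds]{Lusternik--Schnirelmann category of oriented Grassmann manifolds via stable homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact Lusternik--Schnirelmann category of the Grassmann manifold $\widetilde G_{n,3}$ of oriented $3$-planes in $\R^n$ whenever $n-2$ is not a power of $4$. It equals $n-1$ or $n-2$, according as the exponent of $2$ in $n-2$ is even or odd. For every even $k\ge4$ we also find the exact category of $\widetilde G_{n,k}$ for infinitely many $n$. There the answer depends on the binary digits of $n$.
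\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The \emph{Lusternik--Schnirelmann category} $\cat(X)$ of a space $X$ is the least number of open sets, each contractible in $X$, needed to cover $X$. Thus a point has category $1$. Its computation for Lie groups, Stiefel manifolds and Grassmann manifolds is the first problem on Ganea's list \cite{Ganea}. For a simply connected closed manifold $X$ the classical estimates are
\begin{equation}\label{classical}
1+\cupp_{\Z_2}(X)\le\cat(X)\le1+\tfrac12\dim X,
\end{equation}
where $\cupp_{\Z_2}$ is the $\Z_2$-cup-length (see \cite{CLOT}).

Most work on real Grassmann manifolds concerns the left-hand side of (\ref{classical}), beginning with Berstein \cite{Berstein}, Hiller \cite{Hiller} and Stong \cite{Stong} for the unoriented manifolds $G_{n,k}$. The manifold $\widetilde G_{n,k}$ of oriented $k$-planes in $\R^n$ is a sphere for $k=1$ and a complex quadric for $k=2$, so the problem begins at $k=3$. Korba\v s \cite{Korbas} gave general estimates. Fukaya \cite{Fukaya} conjectured the value of $\cupp_{\Z_2}(\widetilde G_{n,3})$, Colovi\'c and Prvulovi\'c \cite{CP} proved his conjecture, and Suboti\'c \cite{Subotic} recently computed $\cupp_{\Z_2}(\widetilde G_{n,4})$.

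These results do not determine the category. For $k=3$ the two sides of (\ref{classical}) differ by at least $(n-5)/2$. The exact values known to us for $k=3$ and $n\ge6$ are $\cat(\widetilde G_{6,3})=4$, which follows from \cite{MimuraSugata} since $\widetilde G_{6,3}=SU(4)/SO(4)$, and $\cat(\widetilde G_{7,3})=6$ \cite{Fukaya}.

For an integer $j$, let $\nu(j)$ be the exponent of $2$ in $j$, and let $\alpha(j)$ be the number of ones in its binary expansion. Our first main result is the following.

\begin{theorem}\label{thm1}
Let $n\ge7$. If $n-2$ is not a power of $4$, then
\[\cat(\widetilde G_{n,3})=\begin{cases}
n-1,& \nu(n-2)\text{ even}\\
n-2,& \nu(n-2)\text{ odd}
\end{cases}.\]
If $n-2$ is a power of $4$, then $n-2\le\cat(\widetilde G_{n,3})\le n-1$.
\end{theorem}

Table \ref{table:1} compares this with the cup-length. Together with \cite[Theorem 1.1]{CP}, the theorem shows that for $n\ge7$ the cup-length bound is attained exactly when $n$ or $n+1$ is a power of $2$.

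\begin{table}[ht]
\footnotesize
\centering
\begin{tabular}{||c|cccccccccccc||}
\hline
$n$ & 7&8&9&10&11&12&13&14&15&16&17&18\\
\hline\hline
$1+\cupp_{\Z_2}(\widetilde G_{n,3})$ & 6&6&6&6&7&8&11&12&14&14&14&14\\
\hline
$\cat(\widetilde G_{n,3})$ & 6&6&8&8&10&10&12&13&14&14&16&16 or 17\\
\hline
\end{tabular}
\caption{}
\label{table:1}
\end{table}

The second main result gives exact values for every even $k\ge4$.

\begin{theorem}\label{thm2}
Let $k=2r\ge4$, and let $b$ be a positive odd integer. If $t$ is sufficiently large and $n=2^tb+k-2$, then
\[\cat(\widetilde G_{n,k})=r(n-k)-r\alpha(b)+\alpha(rb)+\nu(r).\]
\end{theorem}

For $k=4$ the formula reads $\cat(\widetilde G_{n,4})=2n-7-\alpha(n-2)$. Taking $b$ with many widely spaced binary digits, we see that for each even $k\ge4$ the upper bound in (\ref{classical}) can exceed the category by an arbitrarily large amount.

We do not decide between the two values for $\widetilde G_{4^j+2,3}$, $j\ge2$. Some exception is necessary, since the formula of Theorem \ref{thm1} fails for $n=6$. For $k\ge4$ we give no formula outside the families of Theorem \ref{thm2}, and we do not estimate how large $t$ must be.

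Our main tool is the stable cohomotopy Euler class of Becker, Larmore and Crabb, in the form given by Klein and Williams \cite{KW}. Stable cohomotopy and maps of degree one were applied to category by Rudyak \cite{Rudyak}; see also \cite{DS}. Our lower bounds refine the idea of category weight (Fadell--Husseini, Rudyak, Strom; see \cite{CLOT}), and the one for $k=3$ is in the spirit of the module weight of Iwase and Kono \cite{IK}.

Section \ref{prel} sets up the stable obstruction. In Section \ref{three} we construct a null-bordism of a manifold that maps with degree one onto $\widetilde G_{n,3}$, and we deduce Theorem \ref{thm1} from two of its characteristic numbers. In Section \ref{even} we expand the obstruction by means of the Becker--Gottlieb transfer and prove Theorem \ref{thm2}. Cohomology has $\Z_2$ coefficients unless others are indicated.

\section{Background on the stable obstruction}
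\label{prel}

Let $k\ge3$ and $l=n-k\ge3$. Put $G=SO(k)$, $B=BG$, $X=\widetilde G_{n,k}$ and $D=kl=\dim X$. The Stiefel manifold $V\subset\R^{nk}$ of orthonormal $k$-frames is $(l-1)$-connected, and $H^l(V)=\Z_2$. We regard $(B,X)$ as the Borel construction of the $G$-pair $(\R^{nk},V)$. If $\gamma$ is the universal bundle, the virtual bundle
\[T=n\gamma-\gamma\otimes\gamma\]
over $B$ restricts to the tangent bundle of $X$.

We use spectra parametrized over a space $Z$ \cite{MS}. Smash products, cofibres and Postnikov truncations are taken fibrewise, and $\mathcal E^m$ denotes a smash power. We call $\mathcal E$ \emph{$c$-connective} if its fibres have no homotopy below degree $c$.

For a fibration $Z'\to Z$, the map from the sphere spectrum $\mathbb S$ over $Z$ to the cofibre of $\Sigma^\infty_ZZ'_+\to\mathbb S$ is its \emph{Euler class}. Fibrewise joins correspond to smash products of Euler classes. The sphere bundle of a vector bundle $\xi$ has Euler class $e_\xi:\mathbb S\to S^\xi$. We need three other cases:
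\begin{itemize}
\item $\iota:\mathbb S\to F$ for the universal bundle $EG\to B$;
\item $\iota_X:\mathbb S\to F_X$ for the based path fibration $PX\to X$;
\item $\mathbb S\to F_V$ for the fibration $X\to B$ with fibre $V$.
\end{itemize}
The fibres of $F$, $F_X$ and $F_V$ are the suspension spectra of $\Sigma G$, $\Sigma\Omega X$ and $\Sigma V$. So $F$ and $F_X$ are $2$-connective with $\pi_2=\Z_2$, and $F_V$ is $(l+1)$-connective. The composite of $\iota$ with the truncation $F\to\Sigma^2H\Z_2$ is $w_2$. A map $PX\to EG$ over $B$ gives a map $F_X\to F$ over $X$ which takes $\iota_X$ to $\iota$. Its cofibre is $(l+1)$-connective, because $\Omega X\to G$ has homotopy fibre $\Omega V$.

For a space $Z$ over $B$ and a spectrum $\mathcal E$ over $Z$, put
\[\Th_Z(\mathcal E)=\operatorname{hocolim}_Z(S^{-T}\wedge\mathcal E).\]
If $\mathcal E$ is $c$-connective, then $\Th_Z(\mathcal E)$ is $(c-D)$-connective. If moreover $Z$ is simply connected, then $\pi_{c-D}\Th_Z(\mathcal E)$ is $\pi_c$ of a fibre. For $\mathcal E$ over $B$ there is a cofibre sequence
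\begin{equation}\label{cofseq}
\Th_X(\mathcal E)\to\Th_B(\mathcal E)\to\Th_B(F_V\wedge\mathcal E).
\end{equation}
For $\mathcal E=\mathbb S$ its terms are the Thom spectra $X^{-T}$, $B^{-T}$ and $(B,X)^{-T}$. We write $u\cap z$ for the image of a class $z$ under the map induced by a section $u$, and $[X]\in\pi_0(X^{-T})$ for the fundamental class. The \emph{degree} of an element of $\pi_0(X^{-T})$ is its Hurewicz image in $H_D(X;\Z)=\Z$.

\begin{proposition}\label{criterion}
Suppose that $D\le4m-3$ and that $z\in\pi_0(X^{-T})$ has degree $\pm1$. If $\iota_X^m\cap z=0$ in $\pi_0\Th_X(F_X^m)$, then $\cat(X)\le m$.
\end{proposition}
\begin{proof}
By Schwarz's theorem, $\cat(X)\le m$ if the $m$-fold fibrewise join of $PX\to X$ has a section \cite{CLOT}. The fibre of this join is $(2m-2)$-connected. A fibration with $c$-connected fibre over a complex of dimension at most $2c+1$ has a section if its Euler class vanishes \cite[Corollary 3.4]{KW}. So it suffices to show that $\iota_X^m=0$.

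Poincar\'e duality \cite[Theorem 4.1]{KW} identifies $\pi_0\Th_X(\mathcal E)$, naturally in $\mathcal E$, with the group of homotopy classes of sections of $\mathcal E$. The class $z$ corresponds to a map $u:\mathbb S\to\mathbb S$ over $X$ of fibrewise degree $\pm1$, which is an equivalence. The hypothesis says that $\iota_X^m\circ u=0$.
\end{proof}

Let $C_m$ be the cofibre of $\Th_X(F_X^m)\to\Th_B(F^m)$. The classes $\iota_X^m$ and $\iota^m$ induce a map of cofibres
\[\varphi_m:(B,X)^{-T}=\Th_B(F_V)\to C_m.\]

\begin{lemma}\label{cofibre}
The spectrum $C_m$ is $c$-connective, where $c=l+2m-1-D$. If $\omega\in\pi_c\Th_B(F_V)$ and $\iota^{m-1}\cap\omega=0$ in $\pi_c\Th_B(F_V\wedge F^{m-1})$, then $\varphi_m(\omega)=0$.
\end{lemma}
\begin{proof}
Let $K$ be the cofibre of $F_X\to F$ and $K_m$ that of $F_X^m\to F^m$. Replacing one factor at a time, we filter $K_m$ with quotients $F^{i-1}\wedge K\wedge F_X^{m-i}$. So $K_m$ is $(l+2m-1)$-connective. By (\ref{cofseq}), the cofibre of $\Th_X(K_m)\to C_m$ is $(c+2)$-connective. Hence $C_m$ is $c$-connective and $\pi_cC_m=\pi_{l+2m-1}K_m$.

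For $1\le i\le m$ let $C^{(i)}$ be the cofibre of
\[\Th_X(F^{i-1}\wedge F_X\wedge F^{m-i})\to\Th_B(F^m).\]
In the same way, $\pi_cC^{(i)}=\pi_{l+2m-1}(F^{i-1}\wedge K\wedge F^{m-i})$. The cofibre of the natural map
\[K_m\to\bigvee_{i=1}^mF^{i-1}\wedge K\wedge F^{m-i}\]
is built from smash products with two factors $K$, so it is $(2l+2m-2)$-connective. Since $l\ge3$, the map $\pi_cC_m\to\bigoplus_i\pi_cC^{(i)}$ is an isomorphism.

Finally, $PX\to EG$ is an equivalence of spaces over $B$. So the cofibre of the map from the pushforward of $F_X$ to $F$ is $F_V$. By the projection formula, $C^{(i)}\simeq\Th_B(F_V\wedge F^{m-1})$, and the image of $\varphi_m(\omega)$ there is $\iota^{m-1}\cap\omega$.
\end{proof}

\section{Category of $\widetilde G_{n,3}$}
\label{three}

In this section $k=3$, $n\ge7$ and $N=n-2=l+1$. We have $H^*(B)=\Z_2[w_2,w_3]$. As in \cite{CP}, let $g_j=w_j(-\gamma)$, so that
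\begin{equation}\label{gdef}
(1+w_2+w_3)(g_0+g_1+g_2+\cdots)=1.
\end{equation}
Over $X$ the virtual bundle $n-\gamma$ is represented by the $l$-plane bundle $\gamma^\perp$. This gives a map of pairs $(B,X)\to(BO,BO(l))$. For $j\ge N$, let $\hat g_j\in H^j(B,X)$ be the pullback of $w_j\in H^j(BO,BO(l))$. It is a lift of $g_j$.

\subsection{A null-bordism}

Consider the triples $(v_1,v_2,v_3)$ in which $v_1,v_2\in\R^{n-1}$ are orthonormal, $v_3\in\R^n$ is orthogonal to both, and $|v_3|\le1$. Let $W$ be the quotient of this space by $O(2)$, embedded in $SO(3)$ by $A\mapsto\operatorname{diag}(A,\det A)$. The inclusion of the triples in $\R^{3n}$ gives a map
\[f:(W,\partial W)\to(B,X).\]

Let $\zeta$ be the canonical bundle over $Y=G_{n-1,2}$, let $\lambda=\det\zeta$, and let $\zeta^\perp$ be the complement of $\zeta$ in $\R^n$. Then $W$ is the disc bundle of the $N$-plane bundle $\zeta^\perp\otimes\lambda$ over $Y$, and $\dim W=D+1$. Also $f^*\gamma=\zeta\oplus\lambda$. With $x_i=w_i(\zeta)$ this gives $f^*w_2=x_2+x_1^2$.

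Since $\zeta\otimes\lambda\cong\zeta$, we have stably
\[TW=\zeta\otimes(n-1-\zeta)+\lambda\otimes(n-\zeta)=n(\zeta+\lambda)-\zeta\otimes\zeta-2\zeta=f^*T+1.\]
The Pontryagin--Thom construction therefore yields a class
\[\omega\in\pi_1\big((B,X)^{-T}\big).\]
A point of $\partial W$ is an oriented $3$-plane together with a $2$-plane in its intersection with $\R^{n-1}$. So $\partial W\to X$ is a diffeomorphism over the open set of $3$-planes not contained in $\R^{n-1}$. Hence \emph{$\partial\omega\in\pi_0(X^{-T})$ has degree $\pm1$}.

For $y\in H^{D+1}(B,X)$ we write $\langle y,W\rangle$ for $\langle f^*y,[W,\partial W]\rangle\in\Z_2$.

\begin{lemma}\label{numbers}
The following congruences hold modulo $2$:
\begin{itemize}
\item[(a)] $\langle\hat g_Nw_2^{N-1},W\rangle\equiv1+\nu(N)$;
\item[(b)] $\langle(\hat g_{N+2}+w_2\hat g_N)w_2^{N-2},W\rangle\equiv1+\nu(N-1)$.
\end{itemize}
\end{lemma}
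\begin{proof}
Let $U\in H^N(W,\partial W)$ be the Thom class. We claim that $f^*\hat g_{N+j}=x_1^jU$. Over $W$ we have $n-\gamma=\zeta^\perp-\lambda$, and over $\partial W$ the vector $v_3$ embeds $\lambda$ in $\zeta^\perp$ with complement $\gamma^\perp$. So it is enough to check the claim for the disc bundle of $\xi\otimes\lambda$, where $\xi$ and $\lambda$ are the universal bundles over $BO(N)\times BO(1)$. There relative cohomology injects into absolute cohomology, and
\[w_{N+j}(\xi-\lambda)=\sum_{i=0}^Nw_i(\xi)w_1(\lambda)^{N+j-i}=w_1(\lambda)^jw_N(\xi\otimes\lambda).\]
This proves the claim.

The two numbers are thus $\mu_l$ and $\mu_{l-1}$, where $\mu_j=\langle x_2^{l-j}(x_2+x_1^2)^j,[Y]\rangle$. The class $x_2^{l-i}$ is dual to $G_{i+2,2}\subset Y$. By Pieri's rule, $\langle x_1^{2i}x_2^{l-i},[Y]\rangle$ is then the $i$-th Catalan number, which is odd exactly when $i+1$ is a power of $2$. Hence
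\[\mu_j\equiv\sum_{a\ge0}\binom j{2^a-1}\equiv1+\nu(j+1),\]
because by Lucas' theorem the odd summands are those with $0\le a\le\nu(j+1)$.
\end{proof}

\begin{proposition}\label{upper3}
We have $\cat(X)\le N+1$. If $\nu(N)$ is odd, then $\cat(X)\le N$.
\end{proposition}
\begin{proof}
Let $m\in\{N,N+1\}$, so that $D\le4m-3$. The class $\iota_X^m\cap\partial\omega$ is the boundary of $\varphi_m(\omega)\in\pi_1C_m$. By Proposition \ref{criterion} it suffices to show that $\varphi_m(\omega)=0$.

For $m=N+1$ this holds because $C_m$ is $3$-connective, by Lemma \ref{cofibre}. For $m=N$ we have $c=1$ in that lemma. The group $\pi_1\Th_B(F_V\wedge F^{N-1})$ is the bottom homotopy group, equal to $H_l(V;\Z)\otimes\Z_2=\Z_2$. The class $\hat g_N$ is the nonzero element of $H^N(B,X)=\Z_2$, since $f^*\hat g_N=U$, and $\iota$ reduces to $w_2$. Therefore $\iota^{N-1}\cap\omega=\langle\hat g_Nw_2^{N-1},W\rangle$. By Lemma \ref{numbers}(a) this vanishes when $\nu(N)$ is odd, and Lemma \ref{cofibre} applies.
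\end{proof}

\subsection{Steenrod squares}

Let $\m=(w_2,w_3)\subset H^*(B)$. The Steenrod squares extend to $H^*(B)[w_3^{-1}]$ by the Cartan formula, and $\Sq(w_3^{-N})=w(\gamma)^{-N}w_3^{-N}$. By the splitting principle $w(\gamma\otimes\gamma)=w(\gamma)^2$, so $w(T)=w(\gamma)^N$. Thus the squares act on $w_3^{-N}$ as they do on the Thom class of $-T$. For a subspace $J$ we put $\Sq^+J=\sum_{i>0}\Sq^iJ$.

\begin{lemma}\label{vanishing}
Suppose that $\cat(X)\le m$. Let $\hat g\in H^{D+3-2m}(B,X)$ have image $g\in\m^2$ in $H^*(B)$. If
\[gw_2^{m-1}w_3^{-N}\in\Sq^+(\m^{m+1}w_3^{-N}),\]
then $\langle\hat gw_2^{m-1},W\rangle=0$.
\end{lemma}
\begin{proof}
We may take $(B,X)$ to be a CW pair and $X=X_1\cup\dots\cup X_m$, where the $X_i$ are subcomplexes contractible in $X$. Extend a contraction of $X_i$ to a deformation of $X$, and then of $B$. It ends in a map $(B,X_i)\to(B,*)$, which induces
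\[\sigma_i:\m=H^*(B,*)\to H^*(B,X_i).\]
This map is $H^*(B)$-linear and commutes with the squares. As the deformation preserves $X$, the class $\sigma_i(g)$ is the restriction of $\hat g$.

Define a linear map $\Psi:\m^{m+1}\to H^*(B,X)$ on monomials by
\[\Psi(y_1\cdots y_p)=\sigma_1(y_1)\cdots\sigma_m(y_m)\,y_{m+1}\cdots y_p,\qquad y_i\in\{w_2,w_3\},\quad p>m.\]
The order of the $y_i$ does not matter, since the identity $\sigma_i(y)y'=\sigma_i(y')y$ lets us exchange any of the first $m$ factors with the last one. It follows that $\Psi(a_1\cdots a_{m+1})=\sigma_1(a_1)\cdots\sigma_m(a_m)a_{m+1}$ for all $a_i\in\m$. So $\Psi$ is $H^*(B)$-linear and commutes with the squares. Moreover,
\[\Psi(gw_2^{m-1})=\sigma_1(g)\sigma_2(w_2)\cdots\sigma_m(w_2)=\hat gw_2^{m-1}.\]

By hypothesis, the product of $\hat gw_2^{m-1}$ with the Thom class of $-T$ therefore lies in $\Sq^+H^*((B,X)^{-T})$. Such a class vanishes on every homotopy class, and in particular on $\omega$.
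\end{proof}

The next lemma is purely algebraic, and in it $N$ is a variable. The doubling $h\mapsto w_2h^2$ in its proof is analogous to Kameko's squaring operation and its version for Dickson algebras \cite{Hung}.

\begin{lemma}\label{hit}
Put $u_N=g_Nw_2^{N-1}w_3^{-N}$ and $J_N=\m^{N+1}w_3^{-N}$. If $N\ge5$ is not a power of $2$, then $u_N\in\Sq^+J_N$.
\end{lemma}
\begin{proof}
Let $h=g_{N-1}w_2^{N-1}w_3^{-N}$. For $N\ge2$ it lies in $\m^Nw_3^{-N}$. By (\ref{gdef}) we have $\sum g_j=(1+w_2+w_3)\sum g_j^2$. So $g_{2N}=g_N^2+w_2g_{N-1}^2$, and
\begin{equation}\label{doubling}
u_{2N}=w_2u_N^2+(w_2h)^2.
\end{equation}
The Cartan formula gives, for all $y$ and all $i\ge1$,
\begin{equation}\label{cartan}
\Sq^{2i}(w_2y^2)=w_2(\Sq^iy)^2+(w_2\Sq^{i-1}y)^2.
\end{equation}

Suppose that $N\ge3$ is odd. By Wu's formula $\Sq^1g_{N-1}=g_N$, and so $u_N=\Sq^1h$. If $N\ge5$, then $g_{N-1}\in\m^2$ and $h\in J_N$. This proves the lemma for odd integers. For every odd $N\ge3$, (\ref{doubling}) and (\ref{cartan}) give $u_{2N}=\Sq^2(w_2h^2)$ with $w_2h^2\in J_{2N}$. This proves it for twice an odd integer.

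It remains to pass from an even $N$ to $2N$. Let $u_N=\sum_{i>0}\Sq^ih_i$ with homogeneous $h_i\in J_N$. By (\ref{doubling}) and (\ref{cartan}),
\[u_{2N}=\sum_i\Sq^{2i}(w_2h_i^2)+z^2,\qquad\text{where } z=w_2h+\sum_iw_2\Sq^{i-1}h_i\in J_N.\]
The polynomial $zw_3^N$ has odd degree $3N-1$, so it is divisible by $w_3$. Hence $z=w_3z'$ with $z'\in\m^Nw_3^{-N}$, and $z^2=\Sq^1(w_2w_3z'^2)$. Both $w_2h_i^2$ and $w_2w_3z'^2$ belong to $J_{2N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The upper bounds are given by Proposition \ref{upper3}. For the lower bounds there are two cases.

Suppose first that $\nu(N)$ is even and $N$ is not a power of $4$. Then $N$ is not a power of $2$. If $\cat(X)\le N$, then Lemma \ref{hit} allows us to apply Lemma \ref{vanishing} with $m=N$ and $\hat g=\hat g_N$. This contradicts Lemma \ref{numbers}(a). So $\cat(X)\ge N+1$.

In all remaining cases $N$ is even, and we must show that $\cat(X)\ge N$. Put $\hat g=\hat g_{N+2}+w_2\hat g_N$. By (\ref{gdef}) its image is $g=w_3g_{N-1}\in\m^2$. Since $N-2$ is even,
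\[gw_2^{N-2}w_3^{-N}=\Sq^1\big(w_3g_{N-2}w_2^{N-2}w_3^{-N}\big)\in\Sq^+(\m^Nw_3^{-N}).\]
If $\cat(X)\le N-1$, then Lemma \ref{vanishing} with $m=N-1$ contradicts Lemma \ref{numbers}(b).
\end{proof}

\section{Category of $\widetilde G_{n,k}$ for even $k$}
\label{even}

Fix $k=2r\ge4$ and a positive odd integer $b$. Put
\begin{equation}\label{delta}
\delta=(r-1)\alpha(b)+\alpha(b-1)-\alpha(rb-1)=r\alpha(b)-\alpha(rb)-\nu(r).
\end{equation}
By Legendre's formula $\nu(j!)=j-\alpha(j)$, this is the exponent of $2$ in the multinomial coefficient $\binom{rb-1}{b,\dots,b,b-1}$. In particular $\delta\ge0$. For large $t$ let
\[a=2^tb,\qquad n=a+k-2,\qquad m=r(a-2)-\delta,\qquad d=2\delta.\]
Then $l=a-2$ and $D=2m+d$. Theorem \ref{thm2} asserts that $\cat(X)=m$.

\subsection{The lower bound}

\begin{proposition}\label{lowereven}
If $2^t\ge k$, then $\cat(X)\ge m$.
\end{proposition}
\begin{proof}
Put $c=l/2$. The rational Pontryagin classes of $\gamma$ and $\gamma^\perp$ satisfy the relations of the Chern classes of the Grassmannian of $r$-planes in $\mathbb C^{r+c}$. Hence $p_1^{rc}=\Delta\,p_r^c$ in $H^D(X;\mathbb Q)$, where
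\[\Delta=(rc)!\prod_{i=0}^{r-1}\frac{i!}{(c+i)!}\]
is the degree of that Grassmannian. The class $p_r^c$ is the Euler class of $l\gamma$. Over the orientable manifold $G_{n,k}$ this bundle has a section with a single transverse zero. So $\langle p_1^{rc},[X]\rangle=\pm2\Delta$.

Legendre's formula gives $\nu(\Delta)=\sum_{i=0}^{r-1}(\alpha(c+i)-\alpha(i))-\alpha(rc)$. Since $c=2^{t-1}b-1$, we have
\begin{gather*}
\alpha(c)=\alpha(b-1)+t-1,\qquad\alpha(c+i)=\alpha(b)+\alpha(i-1)\quad(1\le i<r),\\
\alpha(rc)=\alpha(rb-1)+t-1-\alpha(r-1).
\end{gather*}
Therefore $\nu(\Delta)=\delta$.

Now let $X$ be covered by $p$ open sets contractible in $X$. Then $\gamma$ is trivial over each of them, and its transition functions map the ordered \v Cech nerve of the cover to the nerve $G^\bullet$ of $G$. The normalized double complexes of integral singular cochains of these two simplicial spaces compute $H^*(X;\Z)$ and $H^*(B;\Z)$. The induced map between them is multiplicative, and the simplicial degree is additive under products.

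Represent $p_1$ by a cocycle $c_1+c_2+\cdots$ with $c_j\in C^{4-j}(G^j;\Z)$. Then $c_1$ represents the cohomology suspension of $p_1$. That class is divisible by $2$, because the reduction $w_2^2$ of $p_1$ is decomposable. After adding a coboundary, we may assume that $c_1$ is twice a cochain. A term of $(c_1+c_2+\cdots)^{rc}$ with $i$ factors $c_1$ is then divisible by $2^i$, and it has simplicial degree at least $2rc-i$. The \v Cech complex vanishes in simplicial degrees $\ge p$. So only terms with $i\ge2rc-p+1$ survive on $X$. We conclude that $\delta+1\ge2rc-p+1$, that is, $p\ge m$.
\end{proof}

\subsection{A transferred Euler class}

Let $\E=\tau_{\le d}\mathbb S_{(2)}$ be the $d$-th Postnikov truncation of the $2$-local sphere spectrum. It is a commutative ring spectrum, and every $2$-local spectrum with homotopy in an interval $[j,j+d]$ is canonically an $\E$-module.

The $J$-homomorphism from the $0$-connected real $K$-theory spectrum to $bgl_1\E$ factors through $bgl_1(\tau_{\le d}\mathbb S)$. The latter has finitely many nonzero homotopy groups, all finite, and its odd part maps trivially to $bgl_1\E$. So this $J$-homomorphism is annihilated by a power of $2$. We fix such a power $q\ge k$. A null-homotopy provides $\E$-Thom classes for all bundles $q\xi$, natural and multiplicative in $\xi$ \cite{ABGHR}. Let $\varepsilon(\xi)$ be the corresponding Euler class of $q\xi$. Then
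\[\varepsilon(\xi\oplus\xi')=\varepsilon(\xi)\varepsilon(\xi'),\]
and $\varepsilon(\xi)$ reduces to the $q$-th power of the top Stiefel--Whitney class of $\xi$.

For a closed subgroup $K\subset O(k)$, let $\tr_K$ be the Becker--Gottlieb transfer \cite{BG} of $BK\to BO(k)$. Let $\zeta$ be the universal bundle over $BO(2)$, and define
\[\theta=\tr_{O(2)\times O(k-2)}\big(\varepsilon(\zeta)\big)\in\E^{2q}(BO(k)).\]
We use the same letter for its pullback to $B$. In terms of Stiefel--Whitney roots $z_i$, its reduction modulo $2$ is $\sum_{i<j}(z_iz_j)^q=w_2^q$.

For $0\le i\le d$, let $\mathcal F_{j,i}=\tau_{\le2j+i}(F^j)_{(2)}$, and let $\mathcal F_{j,i}^*(B)$ denote the homotopy groups of its spectrum of sections. These are $\E^*(B)$-modules, and the smash product gives bilinear pairings $\mathcal F_{j,i}^*(B)\times\mathcal F_{j',i}^*(B)\to\mathcal F_{j+j',i}^*(B)$.

\begin{lemma}\label{division}
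Let $0<\rho<1$. If $j$ is sufficiently large and $qM\le\rho j$, then $\iota^j$ is divisible by $\theta^M$ in $\mathcal F_{j,d}^*(B)$.
\end{lemma}
\begin{proof}
We first show that $\theta$ acts injectively on $H^*(B;\pi)$ for every finitely generated $\Z_{(2)}$-module $\pi$. Let $H=H^*(B;\Z_{(2)})$. Its torsion ideal $I$ is annihilated by $2$, and so it embeds in $H^*(B)$. The quotient $H/I$ is a polynomial ring on $p_1,\dots,p_{r-1}$ and the Euler class \cite{Brown}. The image of $\theta$ in $H$ is congruent to $p_1^{q/2}$ modulo $2H$. So $\theta$ acts injectively on $I$, on $H/I$ and on each $(H/I)\otimes\Z/2^c$. By the universal coefficient theorem, $H^*(B;\pi)$ is an iterated extension of such modules.

Next we prove the following claim by induction on $i\le d$: for each $\rho'<1$ there are $j\ge1$ and $M$ with $qM\ge\rho'j$ such that $\theta^M$ divides $\iota^j$ in $\mathcal F_{j,i}^*(B)$.

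For $i=0$ we have $\mathcal F_{j,0}=\Sigma^{2j}H\Z_2$ and $\iota^q=w_2^q$. So we can take $j=q$ and $M=1$. Now let $i\ge1$, and suppose that $\iota^j=\theta^M\kappa$ in $\mathcal F_{j,i-1}^*(B)$. With $\pi=\pi_{2j+i}\mathcal F_{j,i}$, there is an exact sequence
\[H^{*+2j+i}(B;\pi)\to\mathcal F_{j,i}^*(B)\to\mathcal F_{j,i-1}^*(B)\xrightarrow{\partial}H^{*+2j+i+1}(B;\pi).\]
We have $\theta^M\partial\kappa=\partial\iota^j=0$, so $\partial\kappa=0$ and $\kappa$ has a lift $\widetilde\kappa$. Thus $\iota^j=\theta^M\widetilde\kappa+z$ in $\mathcal F_{j,i}^*(B)$, where $z$ comes from the first group.

Raise this equation to the power $p$. A term with two or more factors $z$ factors through a $(2jp+2i)$-connective spectrum, so it vanishes in $\mathcal F_{jp,i}^*(B)$. Every other term is divisible by $\theta^{M(p-1)}$. The ratio $qM(p-1)/(jp)$ tends to $qM/j$ as $p$ grows, and the claim follows.

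Finally, apply the claim with $i=d$ and $\rho'>\rho$, obtaining a pair $(j_0,M_0)$. Then $\iota^j$ is divisible by $\theta^{M_0\lfloor j/j_0\rfloor}$ for every $j$, which proves the lemma.
\end{proof}

\subsection{Powers of $\theta$}

We now fix the constants
\[R=(d+1)^2,\qquad h=R+\nu(k!)+1,\]
which do not depend on $t$. For large $t$ put
\[A=a/q=2^fb,\qquad s=2^{f-h},\qquad M=rA-s.\]
Let $P=BSO(2)$, regarded as a space over $B$, and let $L$ be its universal bundle. We call an element of $\E_*(P^{-T})$ \emph{even} if its image in $H_*(P;\Z_{(2)})$ is divisible by $2$. We use the same notation for an element of $\E_*(P^{-T})$ or $\E_*(X^{-T})$ and its image in $\E_*(B^{-T})$.

\begin{proposition}\label{expansion}
If $t$ is sufficiently large, there is an even $y\in\E_0(P^{-T})$ such that
\[\theta^M\cap[X]\equiv2^\delta\,\theta^M\cap y\pmod{2^R\,\E_*(B^{-T})}.\]
\end{proposition}
\begin{proof}
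\emph{Step 1: expansion over graphs.} By multiplicativity of the transfer, $\theta^M$ is the transfer of $\varepsilon(\zeta_1\oplus\dots\oplus\zeta_M)$ for the bundle over $BO(k)$ with fibre $Z=(G_{k,2})^M$. Here $\zeta_i$ is the canonical bundle of the $i$-th factor. Choose a finite $O(k)$-CW structure on $Z$. By the additivity theorem for the transfer (see \cite{Feshbach} and \cite[Chapter IV]{LMS}), $\theta^M$ is a sum over the cells. A cell $O(k)/K\times D^i$ contributes $(-1)^i\tr_K$ of the restriction of our class to $BK$. Moreover, $\tr_K=0$ if $O(k)/K$ has a nowhere zero invariant vector field.

View a point of $Z$ as a sequence of orthogonal projections $\Pi_1,\dots,\Pi_M$ of rank $2$, and let $K$ be its stabilizer. Suppose that $\Xi=[\Pi_i,\Pi_j]\ne0$. This is a skew-symmetric matrix which commutes with $K$. It is not in the Lie algebra of $K$, since otherwise it would commute with $\Pi_i$, and $\Xi^2$ would have trace zero. So $\Xi$ defines a nowhere zero invariant vector field on $O(k)/K$. Thus only commuting sequences contribute.

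The projections in a commuting sequence can be diagonalized simultaneously. So their orbits correspond to sequences of $M$ edges on the vertex set $\{1,\dots,k\}$, up to permutation of the vertices. There are finitely many such orbits, and each stabilizer has finite index in its normalizer. Hence these orbits are $0$-cells.

Let $\Gamma=(a_{ij})_{i<j}$ be the multigraph formed by a sequence of edges. The stabilizer $K_\Gamma$ is a product of orthogonal groups, one for each \emph{block} of vertices. The blocks are the set of all isolated vertices, each component with exactly two vertices, and each remaining vertex on its own. All vertices of a block $\beta$ have the same degree $\deg\beta$. If $\gamma_\beta$ is the corresponding bundle over $BK_\Gamma$, we obtain
\begin{equation}\label{graphs}
\theta^M=\sum_\Gamma\frac1{n_\Gamma}\binom M\Gamma\tau_\Gamma,\qquad\tau_\Gamma=\tr_{K_\Gamma}\Big(\prod_\beta\varepsilon(\gamma_\beta)^{\deg\beta}\Big).
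\end{equation}
The sum is over isomorphism types, $\binom M\Gamma=M!/\prod a_{ij}!$, and $n_\Gamma$ is the number of permutations of the set of pairs $\{i,j\}$ with $a_{ij}>0$ that are induced by automorphisms of $\Gamma$. The coefficients count orbits, so they are integers, and $n_\Gamma$ divides $k!$.

\smallskip
\emph{Step 2: discarding terms.} Suppose that some block has $\deg\beta>A$. Then $q\deg\beta\ge a+q>n$. Over $X\times_{BO(k)}BK_\Gamma$ the bundle $\gamma_\beta$ is a subbundle of $\R^n$, so $n\gamma_\beta$ has a nowhere zero section. Hence $\tau_\Gamma$ vanishes on $X$.

We may therefore assume that $s_v=A-\deg v\ge0$ for all vertices $v$. Note that $\sum_vs_v=2s$. There are $h-1$ integers $p$ with $2s<2^p\le2^f$. For such $p$, let $a_{ij}^{(p)}$ be the least nonnegative residue of $a_{ij}$ modulo $2^p$. If $\sum a_{ij}^{(p)}\ge2^p$ for all of these $p$, then
\[\nu\binom M\Gamma=\sum_{p\ge1}\Big(\lfloor M/2^p\rfloor-\sum_{i<j}\lfloor a_{ij}/2^p\rfloor\Big)\ge h-1,\]
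and the coefficient of $\tau_\Gamma$ in (\ref{graphs}) is divisible by $2^R$.

Otherwise $\sum a_{ij}^{(p)}=2^p-s$ for one such $p$. The sum of the $a_{ij}^{(p)}$ over the edges at $v$ is less than $2^p$ and congruent to $-s_v$. So it is $0$ if $s_v=0$, and $2^p-s_v$ if $s_v>0$. Adding over all vertices gives $2(2^p-s)$, so exactly two vertices have $s_v>0$. Only the edge joining them can have a nonzero residue, and hence $s_v=s$ for both. We are left with the graphs having $k-2$ vertices of degree $A$ and two of degree $A-s$.

\smallskip
\emph{Step 3: the remaining terms.} For such a graph, $K_\Gamma=K_1\times K_2\subset O(k-2)\times O(2)$. Let $\pi:X'\to X$ be the bundle of orthogonal splittings $\gamma=\gamma'\oplus\gamma''$ with ranks $k-2$ and $2$. Its vertical tangent bundle is $\gamma'\otimes\gamma''$. Transitivity of the transfer and its description by the vertical Euler class give
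\[\tau_\Gamma\cap[X]=\pi_*\Big(\varepsilon(\gamma')^A\,\varepsilon(\gamma'')^{A-s}\,\chi_1\chi_2\,e_{\gamma'\otimes\gamma''}\cap[X']\Big).\]
Here $\chi_1$ and $\chi_2$ are the transfers of $1$ for the bundles associated with $\gamma'$ and $\gamma''$ with fibres $O(k-2)/K_1$ and $O(2)/K_2$.

The class $\varepsilon(\gamma')^A$ is an Euler class of $a\gamma'$. The projection $\R^n=\R^{k-2}\oplus\R^a\to\R^a$ gives a section of this bundle. It vanishes, transversally, where $\gamma'=\R^{k-2}$, that is, on the quadric $Q=\widetilde G_{a,2}$. So capping with $\varepsilon(\gamma')^A$ replaces $[X']$ by an $\E$-fundamental class $[Q]$.

On $Q$ the bundle $\gamma'$ is trivial. Hence $Q\to B$ factors through $P$, with $\gamma''=L$, and $\chi_1$ is the Euler characteristic of $O(k-2)/K_1$. This is zero if $K_1$ has a factor $O(1)$, because then $K_1$ does not have maximal rank. Otherwise $K_1=O(2)^{r-1}$, and $\Gamma$ consists of $r$ disjoint edges with multiplicities $A,\dots,A,A-s$. In this case $\chi_1=(r-1)!=n_\Gamma$ and $\chi_2=1$. Consequently,
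\[\theta^M\cap[X]\equiv\binom M{A,\dots,A,A-s}\,y_0\pmod{2^R\,\E_*(B^{-T})},\]
where $y_0\in\E_{-2qM}(P^{-T})$ is the image of $\varepsilon(L)^{A-s}e_L^{k-2}\cap[Q]$. The class $y_0$ is even, since the quadric has degree $2$.

We have $\alpha(A-s)=\alpha(b-1)+h$ and $\alpha(M)=\alpha(rb-1)+h$. By (\ref{delta}), the multinomial coefficient is thus $2^\delta$ times an odd integer. We absorb this odd integer into $y_0$.

It remains to divide $y_0$ by $\theta^M$. The image of $\theta$ generates $H^{2q}(P;\Z_{(2)})$, as it reduces to $w_2^q$. So for any $\Z_{(2)}$-module $\Lambda$, capping with $\theta^M$ is an isomorphism $H_i(P;\Lambda)\to H_{i-2qM}(P;\Lambda)$ for $i\ge2qM$. For large $t$ we have $D-2qM=2^{t-h+1}-2k>d+1$. Induction on the Postnikov tower of $\E$ shows that capping with $\theta^M$ is an isomorphism $\E_0(P^{-T})\to\E_{-2qM}(P^{-T})$. The preimage $y$ of $y_0$ is even.
\end{proof}

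The last ingredient says that, over $P$, each factor $2$ can be exchanged for an additional Euler class.

\begin{lemma}\label{absorb}
If $m>\delta$ and $y\in\E_0(P^{-T})$ is even, then $2^\delta\iota^m\cap y=0$ in $\E_0\Th_P(F^m)$.
\end{lemma}
\begin{proof}
The sphere bundle $S(L)=ESO(2)$ maps to $EG$ over $B$. So there is a map $\phi:S^L\to F$ over $P$ with $\iota=\phi\circ e_L$. Consider the cofibre sequence over $P$
\[S(L)_+\wedge S^L\to S^L\xrightarrow{e_L\wedge1}S^{2L}.\]
As $S(L)$ is contractible, the homotopy classes of maps from its first term to $F$ form the group $\pi_2F=\Z_2$. Hence $2\phi$ extends to a map $\psi:S^{2L}\to F$, and $2\iota=\psi\circ e_L^2$. Using this in $\delta$ of the $m$ smash factors, we get
\[2^\delta\iota^m=(\psi^\delta\wedge\phi^{m-\delta})\circ e_L^{m+\delta}.\]

Since $2(m+\delta)=D$, the class $e_L^{m+\delta}\cap y$ lies in the bottom group $\E_0\Th_P(S^{(m+\delta)L})=\Z_{(2)}$. It is divisible by $2$ because $y$ is even. This group is generated by the inclusion of one fibre. On a fibre, $\psi^\delta\wedge\phi^{m-\delta}$ is annihilated by $2$, because it has at least one factor $\phi$.
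\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{lowereven} it remains to show that $\cat(X)\le m$ for large $t$. We may assume that $m>d$, $D\le4m-3$ and $l\ge d+3$. By Lemma \ref{cofibre}, $C_m$ is then $2$-connective, so $\pi_0\Th_X(F_X^m)\to\pi_0\Th_B(F^m)$ is injective. By Proposition \ref{criterion}, it suffices to prove that $\iota^m\cap[X]=0$ in $\pi_0\Th_B(F^m)$.

In degrees below $3m$, every term in the K\"unneth formula for the integral homology of a fibre of $F^m$ involves $H_2(\Sigma G;\Z)=\Z_2$. So this homology is annihilated by $2$. By the Atiyah--Hirzebruch spectral sequence, $\pi_{2m+i}F^m$ is annihilated by $2^{i+1}$ for $0\le i\le d$. This has two consequences. First, $\mathcal F_{m,d}=\tau_{\le D}F^m$, and so $\pi_0\Th_B(F^m)=\pi_0\Th_B(\mathcal F_{m,d})$. Second, $2^R$ annihilates $\mathcal F_{m,d}^*(B)$.

As $t$ grows, $qM/m$ tends to $1-1/(2^hrb)<1$. So for large $t$, Lemma \ref{division} gives $\kappa\in\mathcal F_{m,d}^*(B)$ with $\iota^m=\theta^M\kappa$. Since $2^R\kappa=0$, Proposition \ref{expansion} and Lemma \ref{absorb} yield
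\[\iota^m\cap[X]=\kappa\cap\big(\theta^M\cap[X]\big)=2^\delta\,\kappa\cap\big(\theta^M\cap y\big)=2^\delta\iota^m\cap y=0\]
in $\pi_0\Th_B(\mathcal F_{m,d})$. Hence $\cat(X)=m=r(n-k)-\delta$.
\end{proof}

\end{document}
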